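\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\He}{He}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A square wave and the uncertainty principle for roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves, Oliveira e Silva and Steinerberger showed that the optimal radius $c$ in the one-dimensional uncertainty principle of Bourgain, Clozel and Kahane lies between $0.45$ and $0.594$. We give a short proof of their theorem in which every step can be checked by hand. The lower bound comes from averaging the Fourier series of a square wave over dilations, and improves to $c\geq 1/2$. The upper bound comes from factoring a polynomial with integer coefficients.
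\end{abstract}

\maketitle

\section{Introduction and main result}

Our convention for the Fourier transform of $f\in L^1(\R)$ is
$$\widehat{f}(y)=\int_{-\infty}^\infty f(x)e^{-2\pi i xy}dx.$$
When $\widehat f$ is integrable too, $f$ is identified with its continuous representative.

\subsection{Setup}
Let $\mathcal{A}$ be the set of nonzero even functions $f:\R\to\R$ with
$$f,\widehat f\in L^1(\R),\qquad f(0)\leq 0,\qquad \widehat f(0)\leq 0.$$
The Fourier transform maps $\mathcal A$ to itself. A function $f\in\mathcal A$ has integral $\widehat f(0)\leq 0$, so it is negative on some interval, and the radius
$$A(f):=\inf\{r>0: f(x)\geq 0\textrm{ if }|x|>r\}$$
belongs to $(0,\infty]$. Bourgain, Clozel and Kahane \cite{BCK} discovered that $A(f)$ and $A(\widehat f)$ cannot both be small: they placed the infimum of $A(f)A(\widehat f)$ over $\mathcal A$ between $0.1687$ and $0.41$.

\subsection{Bounds on the line}
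Both constants were sharpened in \cite{GOS}, whose main estimate (Theorem 2 in the arXiv version) reads as follows.

\begin{theorem}[Gon\c{c}alves, Oliveira e Silva \& Steinerberger]\label{GOSthm}
Every $f\in\mathcal A$ satisfies $A(f)A(\widehat f)\geq 0.2025$, and some $f\in\mathcal A$ satisfies $A(f)A(\widehat f)<0.353$.
\end{theorem}

The lower bound is the hard part. Its proof in \cite{GOS} uses two rearrangement inequalities, a pointwise majorant for $f$, an integral identity with a tuned parameter, and a Lipschitz estimate for integrals over level sets, and it ends with numerical computations. We know of no other proof, and this bound is still recorded as the best available in \cite[\S 2.4]{L}. The aim of this note is to replace that argument by a much shorter one, which also gives a better constant.

\begin{theorem}\label{main}
Every $f\in\mathcal A$ satisfies
$$A(f)A(\widehat f)>\frac14,$$
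and some $f\in\mathcal A$ satisfies $A(f)A(\widehat f)<0.353$.
\end{theorem}

Theorem \ref{main} contains Theorem \ref{GOSthm}. To prove the lower bound we need one Fourier series, the integral of a linear function, and the fact that $3\sqrt3<2\pi$. We do not revisit the results of \cite{GOS} on extremizers and on higher dimensions.

The use of summation formulas as obstructions to sign conditions goes back to Cohn and Elkies \cite{CE}, and Cohn and Gon\c{c}alves \cite{CG} obtained the sharp lower bound for the twelve-dimensional version of the present problem in this way. Our identity \eqref{identity} is Poisson summation, integrated over the middle third of a period. Averaging Poisson summation over dilations is also an old device (see Burnol \cite{B} on co-Poisson formulas), and Xu \cite{X} recently used averages of dilates to settle a regularity question in sign uncertainty. What we contribute is a choice of wave and of weight for which each term of the wrong sign is absorbed by a single pulse of the wave.

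For the upper bound we keep the four Hermite functions used in \cite{GOS}, following a method from \cite{BCK}. We prescribe a double root, as is done in \cite{CE,CG}, and this turns a numerical verification into an exact one. Better upper bounds have since been found by computer, see \cite{CG} and \cite[\S 2.4]{L}.

\subsection{Overview}
Two classical facts are recalled in \S\ref{sec:special}. In \S\ref{sec:reductions} we reduce the lower bound to a statement about functions that equal their Fourier transform. Theorem \ref{main} is proved in \S\ref{sec:proof}.

\section{The square wave and Hermite functions}\label{sec:special}

\subsection{The square wave}
Let $p$ be the indicator function of $(\frac13,\frac23)+\Z$. On the positive half-line, $p$ equals $1$ precisely on the intervals
$$\Big(\frac{k-1}{3},\frac k3\Big),\qquad k\in K:=\{2,5,8,11,\ldots\}.$$
Its Fourier series is
\begin{equation}\label{wave}
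p(t)=\frac13-\frac2\pi\sum_{k=1}^\infty\frac{\sin(2\pi k/3)}{k}\cos(2\pi kt).
\end{equation}
As for every periodic function of bounded variation, the partial sums are uniformly bounded and converge to the function at each point of continuity \cite[Chapters II and III]{Z}. The factor $\sin(2\pi k/3)$ equals $-\sqrt3/2$ if $k\in K$, and is nonnegative for all other $k\geq 1$.

\subsection{Hermite functions}\label{ssec:Hermite}
Let $\He_n(z):=(-1)^ne^{z^2/2}\frac{d^n}{dz^n}e^{-z^2/2}$ be the monic Hermite polynomials. The function $\He_n(2\sqrt\pi x)e^{-\pi x^2}$ is an eigenfunction of the Fourier transform with eigenvalue $(-i)^n$, see \cite[\S 1.7]{F}. In terms of $v=z^2$, we have $\He_0=1$ and
\begin{align*}
\He_4&=v^2-6v+3,\\
\He_8&=v^4-28v^3+210v^2-420v+105,\\
\He_{12}&=v^6-66v^5+1485v^4-13860v^3+51975v^2-62370v+10395.
\end{align*}

\section{A preliminary reduction}\label{sec:reductions}

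Call a continuous, even, integrable function $g:\R\to\R$ \emph{admissible} if
$$\widehat g=g,\qquad g(0)\leq 0,\qquad g(x)\geq 0\ \textrm{ for }x\geq \tfrac12.$$
We will prove the following statement.

\begin{proposition}\label{compact}
Every admissible function has compact support.
\end{proposition}

The lower bound in Theorem \ref{main} follows from it by the symmetrization argument of \cite{BCK}. Indeed, suppose that $f\in\mathcal A$ and $A(f)A(\widehat f)\leq 1/4$. Both radii are positive, hence both are finite. Replacing $f(x)$ by $f(\lambda x)$ divides $A(f)$ by $\lambda$ and multiplies $A(\widehat f)$ by $\lambda$, so we may assume that both radii are at most $1/2$. Then $g:=f+\widehat f$ is admissible, and therefore compactly supported. Since $f$ and $\widehat f$ are nonnegative for $|x|\geq 1/2$, each of them is compactly supported. Thus $\widehat f$ is an entire function that vanishes on a half-line, and $f\equiv0$. This contradicts $f\in\mathcal A$.

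\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The lower bound}
Testing an admissible function against the wave $p(bx)$ bounds its integral over the pulses $(\frac{k-1}{3b},\frac{k}{3b})$, $k\in K$, by its values at the points $kb$, $k\in K$. As $b$ runs through $[\frac12,\frac23]$, the point $kb$ and the right endpoint $\frac k{3b}$ of the corresponding pulse traverse the same interval $[\frac k2,\frac{2k}3]$, in opposite directions. After averaging in $b$, the two sides can therefore be compared term by term.

\begin{lemma}\label{test}
Let $g$ be admissible, and let $\frac12\leq b\leq\frac23$. Then
\begin{equation}\label{key}
\sum_{k\in K}\int_{\frac{k-1}{3b}}^{\frac{k}{3b}}g(x)dx\leq\frac{\sqrt3}{2\pi}\sum_{k\in K}\frac{g(kb)}{k}.
\end{equation}
Both sides involve $g$ only on $[\frac12,\infty)$, where it is nonnegative. The right-hand side is allowed to be infinite.
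\end{lemma}

\begin{proof}
Since $g$ is even and $\widehat g=g$, we have $2\int_0^\infty g(x)\cos(2\pi xy)dx=g(y)$ for every $y$. By \eqref{wave} and dominated convergence,
\begin{equation}\label{identity}
\int_0^\infty g(x)p(bx)dx=\frac{g(0)}6-\frac1\pi\sum_{k=1}^\infty\frac{\sin(2\pi k/3)}{k}\,g(kb).
\end{equation}
The left-hand sides of \eqref{key} and \eqref{identity} coincide, and the first pulse starts at $\frac1{3b}\geq\frac12$. On the right-hand side of \eqref{identity}, we have $g(0)\leq0$, and $g(kb)\geq0$ for all $k\geq1$ because $b\geq\frac12$. Discarding the constant term and the terms with $k\notin K$ can thus only increase each partial sum, and \eqref{key} follows.
\end{proof}

We shall average \eqref{key} against the weight
$$w(b):=\begin{cases}2-3b&\textrm{if }\frac12\leq b\leq\frac23,\\ 0&\textrm{otherwise,}\end{cases}$$
which satisfies $0\leq w\leq\frac12$.

\begin{lemma}\label{weight}
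For every $k\geq2$ and $x>0$,
$$\int_{\frac{k-1}{3x}}^{\frac{k}{3x}}w(b)db\geq\frac{w(x/k)}{3k^2}.$$
\end{lemma}

\begin{proof}
We may assume that $x/k\in[\frac12,\frac23]$, since otherwise the right-hand side vanishes. Then $t:=\frac{k}{3x}$ also lies in $[\frac12,\frac23]$, we have $w(x/k)=(2t-1)/t$, and the interval of integration is $[t-t/k,t]$.

If $t-t/k\leq\frac12$, then the integral equals
$$\int_{\frac12}^t(2-3b)db=\frac{(2t-1)(5-6t)}8=\frac{t(5-6t)}8\,w(x/k)\geq\frac{w(x/k)}{12},$$
because $t(5-6t)$ decreases on $[\frac12,\frac23]$ to the value $\frac23$. This suffices since $3k^2\geq12$.

If $t-t/k>\frac12$, then $w(b)\geq3(t-b)$ on the whole interval of integration. The integral is then at least $\frac{3t^2}{2k^2}\geq\frac3{8k^2}$, while the right-hand side is at most $\frac1{6k^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $g$ be admissible, and set
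$$M:=\sum_{k\in K}\frac1k\int_{\frac12}^{\frac23} g(kb)w(b)db=\sum_{k\in K}\frac1{k^2}\int_{\frac12}^\infty g(x)w(x/k)dx.$$
All integrands are nonnegative, and $M<\infty$ because $g$ is integrable and $w$ is bounded. Multiply \eqref{key} by $w(b)$ and integrate over $[\frac12,\frac23]$. The condition $k-1<3bx<k$ is symmetric in $b$ and $x$, so Tonelli's theorem gives
$$\sum_{k\in K}\int_{\frac12}^\infty g(x)\bigg(\int_{\frac{k-1}{3x}}^{\frac{k}{3x}}w(b)db\bigg)dx\leq\frac{\sqrt3}{2\pi}M.$$
By Lemma \ref{weight}, the left-hand side is at least $M/3$. Since $3\sqrt3<6<2\pi$, this forces $M=0$.

Hence $g$ vanishes on each interval $(\frac k2,\frac{2k}3)$ with $k\in K$. Consecutive intervals overlap from $k=11$ onwards, as $\frac{k+3}2<\frac{2k}3$ for $k>9$. Therefore $g(x)=0$ whenever $|x|>\frac{11}2$.
\end{proof}

In view of \S\ref{sec:reductions}, this proves that $A(f)A(\widehat f)>1/4$ for every $f\in\mathcal A$.

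\subsection{The upper bound, by an exact example}
Put $z=2\sqrt\pi x$ and $v=z^2=4\pi x^2$, and define
$$f(x):=\big(\He_{12}(z)+359\He_8(z)+11675\He_4(z)-83115\big)e^{-\pi x^2}.$$
The coefficients are the ones that produce a root at $v=0$ and a double root at $v=10$. By \S\ref{ssec:Hermite}, we have $\widehat f=f$ and
\begin{align*}
e^{\pi x^2}f(x)&=v^6-66v^5+1844v^4-23912v^3+139040v^2-283200v\\
&=v(v-10)^2\,C(v),\qquad\textrm{where}\quad C(v):=v^3-46v^2+824v-2832.
\end{align*}
In particular $f(0)=\widehat f(0)=0$, and so $f\in\mathcal A$. The cubic $C$ is increasing, since its derivative $3v^2-92v+824$ has discriminant $8464-9888<0$. Moreover,
$$C(4.43)>86.9-902.8+3650.3-2832>0.$$
Thus $f(x)\geq0$ whenever $4\pi x^2\geq4.43$, and
$$A(f)A(\widehat f)\leq\frac{4.43}{4\pi}<\frac{4.43}{12.56}<0.594^2<0.353.$$
Both assertions of Theorem \ref{main} are now established.\qed

\end{document}
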